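\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\id}{id}
\newcommand{\zz}{\mathbb{Z}}

\title{An Elementary Proof of the Erd\H{o}s--Ko--Rado Theorem\\
for the Alternating Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of permutations is intersecting if every two of its members agree at
some point. For $n\geq5$, the largest intersecting subsets of $\alt(n)$ have
size $(n-1)!/2$, and all of them are cosets of point-stabilizers. We give a
short, self-contained proof of this theorem of Ku and Wong. For $n\geq 6$ the
proof consists of one explicit Latin square with even rows and one lemma about
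$3$-cycles, which is applied twice. The case $n=5$ takes a few lines. No
characters, eigenvalues, induction or computer calculations are needed.
\end{abstract}

\section{Introduction}

The Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR} says that, when $n>2k$, a
largest family of pairwise intersecting $k$-subsets of $[n]=\{1,\dots,n\}$
consists of all the $k$-subsets through one point. This paper concerns the
corresponding statement for even permutations.

\medskip\noindent\textbf{EKR for permutation groups.}
Two permutations $g,h$ of $[n]$ \emph{intersect} if $g(i)=h(i)$ for some $i$,
and a set is \emph{intersecting} if every two of its members intersect. In a
transitive group $G\leq\sym(n)$, the cosets of the point-stabilizers are the
sets
\[
S_{i,j}=\{g\in G : g(i)=j\}.
\]
They are intersecting and have size $|G|/n$. If they are the only intersecting
sets of maximum size, then $G$ is said to have the \emph{strict EKR property}.
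We prove the following.

\begin{thm}\label{main}
Let $n\geq5$ and let $S\subseteq\alt(n)$ be intersecting. Then
\[
|S|\leq\frac{(n-1)!}{2},
\]
with equality if and only if $S=S_{i,j}$ for some $i,j\in[n]$.
\end{thm}

For $\sym(n)$, the analogous bound is due to Frankl and Deza \cite{FD}. The
extremal sets were determined by Cameron and Ku \cite{CK} and by Larose and
Malvenuto \cite{LM}, and further proofs appear in \cite{WZ,GM,FL}.
Theorem~\ref{main} was first proved, combinatorially, by Ku and Wong \cite{KW}.

Ahmadi and Meagher \cite{AM} gave an algebraic proof, which is the principal
application of the \emph{module method} in Ahmadi's thesis
\cite[Section 6.2]{A}. It uses the character theory of $\alt(n)$, estimates of
character degrees and a rank computation. For even $n$ it also needs a
decomposition of the complete digraph into spanning pairs of directed
$n/2$-cycles. Such decompositions are now known for all even $n\geq8$, but
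there is none for $n=6$; see \cite{L}. Our proof uses none of these tools.

Three of our starting points come from earlier work. Latin squares are used to
obtain the bound in \cite{FD}, and to study equality in \cite{CK}. The idea of
examining a member of $S$ next to a non-member appears in the elementary proof
of Wang and Zhang \cite{WZ} for $\sym(n)$, and Filmus and Lindzey \cite{FL}
make it the basis of a general spectral method. Finally, our Latin square is
built by the classical method of differences. What we add is the use of a
Latin square in which two rows have disjoint supports, one of them a $3$-cycle
(Lemma~\ref{square}), and the argument of Section~\ref{sec:alt} that it makes
possible.

\medskip\noindent\textbf{Graph interpretation.}
The \emph{derangement graph} $\Gamma$ has vertex set $\alt(n)$, and two
vertices are adjacent when they do not intersect. Its independent sets are the
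intersecting sets. Its cliques of size $n$ are the sets of rows of Latin
squares all of whose rows are even. Left multiplication by an even permutation
is an automorphism of $\Gamma$ and permutes the sets $S_{i,j}$. We may
therefore translate $S$ so that any chosen member becomes the identity.

\medskip\noindent\textbf{Overview of the paper.}
Section~\ref{sec:cliques} constructs the cliques and proves the bound, and
Section~\ref{sec:alt} treats equality. These two sections are the whole proof
of Theorem~\ref{main}. Section~\ref{sec:related} gives short proofs of two
other results of \cite{A}, namely the module method itself and a variant of
Theorem~\ref{main} for $n$-cycles. We end with a question in
Section~\ref{sec:future}.

\medskip\noindent\textbf{Notation.}
Permutations are composed from right to left, and $\id$ is the identity. The
\emph{support} of a permutation is the set of points that it moves. For
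$Y\subseteq[n]$, the elements of $\sym(Y)$ are taken to fix every point
outside $Y$.

\section{Cliques in the derangement graph}\label{sec:cliques}

We begin with the usual clique-coclique bound.

\begin{lem}\label{cc}
If $\Gamma$ has a clique of size $n$, then every intersecting set
$S\subseteq\alt(n)$ has size at most $(n-1)!/2$. If equality holds, then $S$
meets every clique of size $n$.
\end{lem}

\begin{proof}
Let $C$ be any such clique. Each translate $gC$ contains at most one member of
$S$, so
\[
n|S|=\sum_{g\in\alt(n)}|gC\cap S|\leq \frac{n!}{2}.
\]
In the case of equality every term is $1$, including $|C\cap S|$.
\end{proof}

For $n=5$, the powers of a $5$-cycle form a clique of size $5$. For larger $n$
we use the following construction.

\begin{lem}\label{square}
Let $n\geq6$, let $t$ be a $3$-cycle with support $T$, and let
$Y=[n]\setminus T$. There is a conjugacy class $B$ of $\sym(Y)$, whose members
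have support $Y$, such that each $b\in B$ lies together with $t$ in a clique of
size $n$ in $\Gamma$.
\end{lem}

\begin{proof}
Let $m=n-3$. We identify $Y$ with an abelian group of order $m$ and write
$\tau_a\in\sym(Y)$ for translation by $a$. We choose a $3$-subset
$D=\{0,d,d'\}$ of $Y$ with $\tau_d$ and $\tau_{d'}$ even. We also choose an
injection $\varphi$ from an $(m-3)$-subset $P$ of $Y$ into $Y$, whose
differences $\varphi(x)-x$ are the elements of $Y\setminus D$. This is done as
follows.
\begin{itemize}
\item If $m$ is odd, take $Y=\zz_m$, $D=\{0,\pm2\}$ and $\varphi(x)=2x$ for
$x\notin D$.
\item If $m\geq6$ is even, take $Y=\zz_m$ and $D=\{0,\pm2\}$. The sequence
$0,1,-1,2,-2,\dots,m/2$ lists $\zz_m$, and its steps $1,-2,3,-4,\dots,m-1$
list the non-zero residues. Let $\varphi$ send each term to the next, omitting
the two steps congruent to $\pm2$.
\item If $m=4$, take $Y=\zz_2\times\zz_2$, $D=Y\setminus\{e\}$ for some
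$e\neq0$, and $\varphi(0)=e$.
\end{itemize}
In the first two cases $\tau_{\pm2}$ are squares, and in the third $\tau_d$
and $\tau_{d'}$ are double transpositions, so they are even.

Extend $\varphi$ to a permutation $\rho$ of $[n]$ by mapping $Y\setminus P$
onto $T$, and $T$ onto $Y\setminus\varphi(P)$. By exchanging the images of two
points of $T$ if necessary, we make $\rho$ even. Consider the $n$ even
permutations
\[
t,\qquad \tau_d,\qquad t^{-1}\tau_{d'},\qquad
\tau_a\rho\,\tau_a^{-1}\quad(a\in Y).
\]
A point $z\in T$ is sent by the first three to the three points of $T$, and by
the others to the points $\rho(z)+a$, which exhaust $Y$. A point $z\in Y$ is
sent by the first three to the points of $z+D$. As $x=z-a$ runs through $Y$,
the others send $z$ to $z+\varphi(x)-x$ when $x\in P$, and to $\rho(x)$ when
$x\notin P$. These images exhaust $z+(Y\setminus D)$ and $T$. Thus every point
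has $n$ distinct images, and the permutations form a clique.

Conjugation by $\sym(Y)$ preserves $\Gamma$ and fixes $t$, so we can take $B$
to be the class of $\tau_d$.
\end{proof}

\section{EKR for the alternating group}\label{sec:alt}

Section~\ref{sec:cliques} proves the bound for all $n\geq5$, and the sets
$S_{i,j}$ attain it. Throughout this section, $S\subseteq\alt(n)$ is an
intersecting set of size $(n-1)!/2$. It suffices to show that $S$ is contained
in some $S_{i,j}$.

\subsection{The case $n=5$}

\begin{lem}\label{five}
If $n=5$, then $S$ is contained in some $S_{i,j}$.
\end{lem}

\begin{proof}
Assume that $\id\in S$. The other eleven members have fixed points, so they
are $3$-cycles or double transpositions. The double transpositions that
intersect $(1\,2)(3\,4)$, other than itself, form three pairs:
\[
\{(1\,3)(2\,4),\,(1\,4)(2\,3)\},\quad
\{(1\,2)(3\,5),\,(1\,2)(4\,5)\},\quad
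\{(3\,4)(1\,5),\,(3\,4)(2\,5)\}.
\]
Members of different pairs do not intersect. By symmetry, $S$ has at most
three double transpositions, and hence at least eight $3$-cycles.

The fixed sets of these $3$-cycles give at least four different $2$-sets. They
meet pairwise, because $3$-cycles with disjoint fixed sets do not intersect.
So they have a common point, say $5$, and $S$ contains all eight $3$-cycles
that fix $5$ and no others. A double transposition $(a\,b)(d\,5)$, with fixed
point $c$, does not intersect $(a\,c\,d)$. Hence $S\subseteq S_{5,5}$.
\end{proof}

\subsection{Missing $3$-cycles}

From now on, $n\geq6$. The next lemma is the main step: a $3$-cycle that is
missing from $S$ forces $S$ to contain many permutations that fix its support.

\begin{lem}\label{key}
Suppose that $\id\in S$ and that $t\notin S$ is a $3$-cycle with support $T$.
If $h$ is a permutation with $h(T)\neq T$, then some $b\in S$ fixes every
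point of $T$ and disagrees with $h$ at every other point.
\end{lem}

\begin{proof}
Take $Y$ and $B$ from Lemma~\ref{square}. We first show that $B\subseteq S$.
Let $b\in B$. By Lemma~\ref{cc}, the clique through $t$ and $b$ contains some
$s\in S$, and $s$ has a fixed point because $\id\in S$. Every point is fixed
by $t$ or by $b$, so $s$ intersects one of them. Within a clique this forces
$s\in\{t,b\}$, and so $s=b$.

If $h$ has no fixed point in $Y$, then $\id$ is the required permutation.
Otherwise $h$ fixes one point of $Y$ and sends another into $T$. So at most
$|Y|-2$ points $y\in Y$ satisfy $h(y)\in Y\setminus\{y\}$. For a uniformly
random $b\in B$, the image $b(y)$ is uniform on $Y\setminus\{y\}$. The
probability that $b$ agrees with $h$ somewhere on $Y$ is therefore at most
$(|Y|-2)/(|Y|-1)<1$.
\end{proof}

\begin{lem}\label{one}
Some two members of $S$ agree at exactly one point.
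\end{lem}

\begin{proof}
The $3$-cycles generate $\alt(n)$, and $S$ is a non-empty proper subset. So
there are $g\in S$ and a $3$-cycle $t$ with $gt\notin S$. Translate so that
$g=\id$, and let $T$ be the support of $t$.

Of the injections $T\to[n]$, six have image $T$, and $3(n-3)$ others fix two
points. Each extends to $(n-3)!/2$ even permutations. Since $n\geq6$,
\[
\bigl(6+3(n-3)\bigr)\frac{(n-3)!}{2}=\frac{3}{n-2}\,|S|<|S|.
\]
Thus some $h\in S$ has $h(T)\neq T$ and fixes at most one point of $T$. The
permutation $b\in S$ given by Lemma~\ref{key} agrees with $h$ at no more than
one point, and hence at exactly one.
\end{proof}

\subsection{Proof that $\alt(n)$ has the strict EKR property}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{five}, we may assume that $n\geq6$. Let $g,h\in S$ agree only at
the point $i$. We claim that $S\subseteq S_{i,g(i)}$.

Suppose that $s\in S$ and $s(i)\neq g(i)$. At each of the other $n-1\geq5$
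points, $s$ differs from $g$ or from $h$. By symmetry, assume that $s$ differs
from $g$ at three of these points, and translate so that $g=\id$. Now $i$ is
the only fixed point of $h$, and $s$ moves $i$ and the three chosen points.

Consider the three pairs $\{x,y\}$ of chosen points. At most one of them is a
$2$-cycle of $h$, since any two of the pairs overlap. For at most one of them
is $\{i,x,y\}$ invariant under $s$, since this set would then be the cycle of
$s$ through $i$. Take a pair with neither property, named so that
$h(x)\neq y$, and let $t=(i\;x\;y)$ and $T=\{i,x,y\}$. Then
\[
t(i)=x\neq h(i),\qquad t(x)=y\neq h(x),\qquad t(y)=i\neq h(y),
\]
and $t(z)=z\neq h(z)$ for $z\notin T$. Hence $t\notin S$.

Since $s(T)\neq T$, Lemma~\ref{key} gives a $b\in S$ that fixes every point of
$T$ and disagrees with $s$ elsewhere. But $s$ moves every point of $T$, so $b$
and $s$ do not intersect. This contradiction proves the claim.
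\end{proof}

For $n\geq6$ the same proof applies to $\sym(n)$, with the same cliques and
with the counts doubled. In Lemma~\ref{one}, one notes that a set of size
$(n-1)!$ is too small to be a union of cosets of $\alt(n)$.

\section{Two related results}\label{sec:related}

Nothing in this section is needed for Theorem~\ref{main}. Here we use standard
facts about characters, which can be found in \cite{FH}.

\subsection{The module method}

Let $G\leq\sym(n)$ be $2$-transitive, with $n\geq3$, and let $\mathcal{C}$ be
a union of conjugacy classes of derangements in $G$. Write $v_S$ for the
characteristic vector of $S\subseteq G$, and $v_{i,j}$ for that of $S_{i,j}$.
The $v_{i,j}$ are the matrix coefficients of the permutation representation.
So their span $U$ is the sum of the trivial and standard modules, and
$\dim U=1+(n-1)^2$. Let $M$ be the matrix whose columns are the restrictions
to $\mathcal{C}$ of the $v_{i,j}$ with $i,j\in[n-1]$ and $i\neq j$.

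Applied to a maximum independent set of the Cayley graph of $\mathcal{C}$,
translated to contain $\id$, the next statement gives the module method and
its generalization \cite[Sections 6.1 and 7.1]{A}. The proof follows the idea
of \cite{GM,A}, with a dimension count in place of their explicit bases.

\begin{prop}
Suppose that $M$ has full column rank. If $\id\in S$,
$S\cap\mathcal{C}=\emptyset$ and $v_S\in U$, then $S$ is a point-stabilizer.
\end{prop}

\begin{proof}
The vectors in $U$ that vanish on $\mathcal{C}$ form a space $K$ of dimension
at most $\dim U-(n-1)(n-2)=n$, and $K$ contains $v_S$ and every $v_{i,i}$. By
Jordan's theorem, a transitive group on at least two points contains a
derangement. Applied to the stabilizer of $i$, this gives a $g_i\in G$ that
fixes only $i$. Evaluation at the $g_i$ shows that the $v_{i,i}$ are
independent, so they are a basis of $K$. Thus $v_S=\sum_i a_iv_{i,i}$, where
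$a_i=v_S(g_i)\in\{0,1\}$ and $\sum_i a_i=v_S(\id)=1$.
\end{proof}

\subsection{The class of $n$-cycles}

The following result is from \cite[Section 7.3]{A}. The inequality is obtained
as it is there, by the ratio bound, which we write in terms of characters. For
the case of equality, Theorem~\ref{main} replaces the rank computation.

\begin{thm}\label{cycles}
Let $n\geq5$ be odd, and let $S\subseteq\alt(n)$ be such that $g^{-1}h$ is not
an $n$-cycle for any $g,h\in S$. Then $|S|\leq(n-1)!/2$, with equality if and
only if $S$ is one of the sets $S_{i,j}$.
\end{thm}

\begin{proof}
For an irreducible character $\chi$ of $\sym(n)$, let
$e_\chi=\sum_{g,h\in S}\chi(g^{-1}h)$. This is the squared norm of the sum of
$S$ in a unitary representation, so $e_\chi\geq0$. By column orthogonality,
\begin{equation}\label{orth}
\sum_\chi\chi(\sigma)e_\chi=|C_{\sym(n)}(\sigma)|\cdot
\bigl|\{(g,h)\in S^2: g^{-1}h\text{ is conjugate to }\sigma\}\bigr|.
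\end{equation}
For $0\leq k\leq n-1$, let $\chi_k$ be the character of the hook $[n-k,1^k]$,
and write $e_k=e_{\chi_k}$. This character has degree $\binom{n-1}{k}$ and
value $(-1)^k$ on an $n$-cycle. All other irreducible characters vanish on
$n$-cycles. Moreover, $\chi_k=\chi_{n-1-k}$ on $\alt(n)$, the character
$\chi_0$ is trivial, and $\chi_1=-1$ on derangements.

Taking $\sigma$ to be an $n$-cycle in \eqref{orth} gives
\[
\sum_{k\text{ odd}}e_k=\sum_{k\text{ even}}e_k\geq e_0+e_{n-1}=2|S|^2.
\]
Taking $\sigma=\id$ then gives
\[
n!\,|S|\geq 2|S|^2+\sum_{k\text{ odd}}\binom{n-1}{k}e_k\geq 2n|S|^2,
\]
which is the bound. Equality forces $e_0=e_1=e_{n-2}=e_{n-1}=|S|^2$, with
every other $e_\chi$ equal to zero. For an even derangement $\sigma$, the left
side of \eqref{orth} is then $(1-1-1+1)|S|^2=0$. Hence $S$ is intersecting,
and Theorem~\ref{main} applies. Conversely, each $S_{i,j}$ satisfies the
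hypothesis and attains the bound.
\end{proof}

\section{Future work}\label{sec:future}

Our cliques contain pairs whose quotient is not an $n$-cycle, so they do not
give Theorem~\ref{cycles} directly. This suggests the following problem.

\medskip\noindent\textbf{Question.}
\textsl{Is there a short proof of Theorem~\ref{cycles} that does not use
characters?}

\end{document}
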